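# A short proof of Talagrand's selector process conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the Park–Pham theorem that the event on which a positive selector process greatly exceeds its expected supremum is $p$-small. The proof rests on one observation about the sum of the $2k$ largest weights of a set. It gives the constant $32$, in place of the constant $221$ of Bednorz, Martynek and Meller. The same observation proves their theorems on positive infinitely divisible and empirical processes, and extends them to countable index sets.

## 1. The theorem and its earlier proofs

Let $0<p<1$, and let $X_p$ contain each element of $[n]=\{1,\dots,n\}$ independently with probability $p$. A family $\mathcal G$ of subsets of $[n]$ *covers* a family $\mathcal F$ if every member of $\mathcal F$ contains a member of $\mathcal G$. The family $\mathcal F$ is *$p$-small* if it has a cover $\mathcal G$ with $\sum_{G\in\mathcal G}p^{|G|}\le 1/2$.

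For a nonempty set $T\subseteq[0,\infty)^n$, write
$$t(Z)=\sum_{i\in Z}t_i,\qquad \varphi(Z)=\sup_{t\in T}t(Z),\qquad \delta=\mathbb E\,\varphi(X_p).$$

**Theorem 1.** *If $0<\delta<\infty$, then $\{I\subseteq[n]:\varphi(I)\ge 32\,\delta\}$ is $p$-small.*

The hypothesis excludes only degenerate cases. If $\delta=0$, all weights vanish, and if $\delta=\infty$, the set $T$ is unbounded.

### Earlier proofs

Talagrand [12] conjectured the theorem with an unspecified constant. I know of the following proofs.

* Park and Pham [10] gave the first proof. They group the weights by scale and introduce *minimum fragments*.
* Bednorz, Martynek and Meller [2, Theorem 2.1] gave a simpler proof, with the constant $221$. They truncate each weight vector at a maximal cutoff that depends on the random set. They then choose a witness by a two-stage minimization and compare the cutoffs belonging to different random sets.
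* Pham [11] proved a sharper theorem, which also implies the Kahn–Kalai conjecture, using towers of minimum fragments.
* OpenAI [8, Section 2] proved a multiscale version. Its one-scale case is the simplest earlier proof I know. It defines feasible moves through two conditions on a weight vector and a cutoff, and takes a minimal feasible move. It then bounds the number of weights above the cutoff by a maximal-truncation lemma.
* The theorem also follows, with the constant $2^{150}$, from OpenAI's proof of the discrete convexity conjecture [9]. That proof combines an extension of Li's Fourier argument [7] with a random covering lemma.

### What is new

The new ingredient is the function $F_k$ defined in (1), together with Lemma 2. That lemma replaces the scales, the cutoffs, the truncation lemma and the feasibility conditions of the earlier fragment proofs. In terms of [2], it does the work of Lemmas 3.6, 3.10 and 3.12 and Corollary 3.13.

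The outer scheme is that of Park and Pham: build a cover from minimal sets $G$ attached to a random set $W$, and count the pairs $(W,G)$ through their union. This way of counting goes back to [1, 5].

Section 2 is the entire proof of Theorem 1 and uses no outside result. Sections 3 and 4 show that the other principal results of [2] also follow from Lemma 2. The stronger theorems of [8, 9, 11] are not reproved here.

## 2. Proof of Theorem 1

Let $\operatorname{top}_m(t,Z)=\max\{t(J):J\subseteq Z,\ |J|\le m\}$ be the sum of the $m$ largest weights in $Z$. For $k\ge0$, put
$$F_k(Z)=\sup_{t\in T}\big[\,2t(Z)-\operatorname{top}_{2k}(t,Z)\,\big].\tag{1}$$
Then $F_0=2\varphi$, and $F_k\ge\varphi$ for every $k$. Write $Z-i$ for $Z\setminus\{i\}$. For $k\ge1$, define the set of *pivotal* elements
$$\operatorname{Piv}_k(Z)=\{i\in Z: F_{k-1}(Z-i)<F_k(Z)\}.$$

**Lemma 2.** *For every $Z$ and every $k\ge1$, we have $|\operatorname{Piv}_k(Z)|\le 2k-1$.*

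*Proof.* Suppose that $Q\subseteq\operatorname{Piv}_k(Z)$ has $2k$ elements. Choose $t\in T$ with
$$2t(Z)-\operatorname{top}_{2k}(t,Z)>\max_{j\in Q}F_{k-1}(Z-j),$$
and let $i\in Q$ have the least weight $t_i$. Any set of at most $2k-2$ elements misses two elements of $Q$, and adding these two raises its weight by at least $2t_i$. Hence
$$\operatorname{top}_{2k}(t,Z)\ge\operatorname{top}_{2k-2}(t,Z-i)+2t_i.$$
It follows that
$$2t(Z)-\operatorname{top}_{2k}(t,Z)\le 2t(Z-i)-\operatorname{top}_{2k-2}(t,Z-i)\le F_{k-1}(Z-i),$$
which contradicts the choice of $t$. ∎

**The cover.** For $W\subseteq[n]$, let $\mathcal G(W)$ consist of the nonempty sets $G\subseteq[n]\setminus W$ with $G\subseteq\operatorname{Piv}_{|G|}(W\cup G)$. We claim that
$$\mathcal G(W)\ \text{ covers }\ \{I:\varphi(I)>2\varphi(W)\}.\tag{2}$$
Given such an $I$, the inequality $F_{|G|}(W\cup G)>2\varphi(W)$ holds for $G=I\setminus W$ and fails for $G=\emptyset$. Take an inclusion-minimal $G\subseteq I\setminus W$ for which it holds. Deleting any element of $G$ makes it fail, so every element of $G$ is pivotal. Thus $G\in\mathcal G(W)$.

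**Its cost.** Put $c(W)=\sum_{G\in\mathcal G(W)}p^{|G|}$. Let $X$ be the union of $8$ independent copies of $X_p$. Since $\varphi$ is subadditive, $\mathbb E\varphi(X)\le8\delta$. Elements belong to $X$ independently, with odds $(1-p)^{-8}-1\ge8p$. So for disjoint $W$ and $G$,
$$p^{|G|}\,\mathbb P(X=W)\le 8^{-|G|}\,\mathbb P(X=W\cup G).$$
Sum this over all $W$ and all $G\in\mathcal G(W)$, grouping the terms by $Z=W\cup G$ and $k=|G|$. By Lemma 2, each pair $(Z,k)$ arises at most $\binom{2k-1}{k}$ times. Therefore
$$\mathbb E\,c(X)\le\sum_{k\ge1}\binom{2k-1}{k}8^{-k}<\sum_{k\ge1}4^{k-1}8^{-k}=\frac14.\tag{3}$$

Thus $\mathbb E\big[2c(X)+\varphi(X)/(16\delta)\big]<1$, so some $W$ has both $c(W)<1/2$ and $2\varphi(W)<32\delta$. By (2), $\mathcal G(W)$ is the required cover. This proves Theorem 1. ∎

## 3. The quantitative form

The next statement contains Theorem 3.1 of [2], where the constant is $1/220$. It also contains the Key Lemma [2, Lemma 3.4], the quantitative form used in [4]. To recover them, take for $T$ the weight vectors $\mu_I$ of [2], extended by zero.

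**Corollary 3.** *Suppose that $\mathcal F$ is not $p$-small and that $\varphi(I)\ge1$ for all $I\in\mathcal F$. Then $\delta>1/32$. Moreover, if $1\le m\le n$ and $Y$ is a uniformly random $m$-subset of $[n]$, then*
$$\mathbb P\big(\varphi(Y)<\tfrac12\big)\le\frac12\sum_{k=1}^n\Big(\frac{4np}{m}\Big)^k.$$

*Proof.* The family $\mathcal F$ is nonempty, so $\delta>0$. If $\delta\le1/32$, Theorem 1 would make $\mathcal F$ $p$-small.

If $\varphi(W)<1/2$, then $\mathcal G(W)$ covers $\mathcal F$ by (2), so $c(W)>1/2$. Grouping terms by $(Z,k)$ as before gives
$$\mathbb P\big(\varphi(Y)<\tfrac12\big)\le2\,\mathbb E\,c(Y)\le2\sum_{k=1}^n4^{k-1}p^k\,\frac{\binom n{m+k}}{\binom nm}.$$
The last ratio is at most $(n/m)^k$. ∎

**Remark (relation to truncation).** The expression in (1) can be rewritten as
$$2t(Z)-\operatorname{top}_{2k}(t,Z)=t(Z)+\max_{\varepsilon\ge0}\Big[\sum_{i\in Z}\min(t_i,\varepsilon)-2k\varepsilon\Big].$$
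The proof does not use this identity, but it shows how (1) descends from the truncated sums of [2] and the charge per added element in [8, 10, 11]. Those proofs must show that the set of large weights is not much bigger than the fragment $G$. In (1), that set has at most $2|G|$ elements by definition.

## 4. Infinitely divisible and empirical processes

Let $(E,\mathcal E,\nu)$ be a $\sigma$-finite measure space, and let $T$ be a nonempty countable family of measurable functions $E\to[0,\infty)$. A *configuration* $Z$ is a finite or countable list of points of $E$, in which repeated entries count as different elements. Write
$$g(Z)=\sum_{x\in Z}g(x),\qquad \varphi(Z)=\sup_{t\in T}t(Z).$$
Let $\eta$ be a random configuration of one of two kinds:

* **(P)** a Poisson point process with intensity $\nu$;
* **(E)** a list of $d$ independent points with law $\mu$, in which case we take $\nu=d\cdot\mu$.

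**Theorem 4.** *Suppose that $S=\mathbb E\varphi(\eta)$ satisfies $0<S<\infty$. Then there is a countable family $\mathcal H$ of pairs $(g,u)$, with $g:E\to[0,\infty)$ measurable and $u\ge0$, such that*
$$\{\varphi(\eta)\ge88\,S\}\subseteq\bigcup_{(g,u)\in\mathcal H}\{g(\eta)\ge u\},\qquad \sum_{(g,u)\in\mathcal H}\mathbb P\big(g(\eta)\ge u\big)\le\frac12.$$

Case (P), applied to the functions $x\mapsto|x(t)|$, gives the theorem on positive infinitely divisible processes [2, Theorem 2.3]. Case (E) gives the theorem on empirical processes [2, Theorem 2.4], which is due to Park and Pham [10].

Both statements in [2] assume that the measure has no atoms and that $T$ is finite. For measures with atoms, see [3, 10]. The authors of [2] suspected that finiteness of $T$ is unnecessary, and Theorem 4 confirms this for countable $T$.

We use one standard fact, the multivariate Mecke equation [6, Chapter 4]. If $X$ is a Poisson process with $\sigma$-finite intensity $\lambda$ and $f\ge0$ is measurable, then
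$$\mathbb E\sum_{x}f(x,X-x)=\int_{E^k}\mathbb E f(x,X)\,\lambda^k(\mathrm dx).\tag{4}$$
Here $x$ runs over the ordered $k$-tuples of different entries of $X$, and $X-x$ is $X$ with those entries removed.

The following lemma converts containment events into events of the required form. Its choice of $g$ comes from [10] and [2, Appendix].

**Lemma 5.** *Let $k\ge1$ and $\varepsilon>0$. Let $A\subseteq E^k$ be measurable, of finite measure, and invariant under permutations of the coordinates. The event that some $k$ different entries of $\eta$ form a tuple in $A$ is contained in a countable union of events $\{g(\eta)\ge u\}$, with $g,u\ge 0$, whose probabilities sum to at most $e^k\big(\nu^k(A)/k!+\varepsilon\big)$.*

*Proof.* First let $A$ be a *box*: the set of tuples with exactly $k_j$ coordinates in $B_j$ for each $j$. Here $B_1,\dots,B_r$ are disjoint measurable sets, and $k_1,\dots,k_r$ are positive integers with sum $k$. Put $b_j=\nu(B_j)$.

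If some $b_j=0$, use the null event $\{\mathbf 1_{B_j}(\eta)\ge1\}$. Otherwise all the $b_j$ are positive and finite, and we take
$$g=\sum_j\log(1+k_j/b_j)\,\mathbf 1_{B_j},\qquad u=\sum_jk_j\log(1+k_j/b_j).$$
If $\eta$ contains a tuple in $A$, then $g(\eta)\ge u$. In both cases (P) and (E),
$$\mathbb Ee^{g(\eta)}\le\exp\int(e^g-1)\,\mathrm d\nu=e^k.$$
By Markov's inequality,
$$\mathbb P\big(g(\eta)\ge u\big)\le e^k\prod_j\Big(\frac{b_j}{k_j}\Big)^{k_j}\le e^k\prod_j\frac{b_j^{k_j}}{k_j!}=e^k\,\frac{\nu^k(A)}{k!}.$$

For general $A$, the construction of product measure gives measurable rectangles $R_1,R_2,\dots$ whose union contains $A$ and satisfies $\nu^k\big((\bigcup_lR_l)\setminus A\big)\le\varepsilon$. Let $R_l^*$ be the union of all coordinate permutations of $R_l$. Since $A$ is symmetric,
$$\nu^k\Big(\bigcup_lR_l^*\Big)\le\nu^k(A)+k!\,\varepsilon.$$
Each set $R_l^*\setminus\bigcup_{h<l}R_h^*$ is a finite disjoint union of boxes, built from the finite partition of $E$ generated by the sides of $R_1,\dots,R_l$. Apply the first part to each of these boxes and sum. ∎

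*Proof of Theorem 4.* Call a configuration $Z$ *summable* if $t(Z)<\infty$ for all $t\in T$. Definition (1), Lemma 2 and its proof apply unchanged to summable configurations, with $F_k$ taking values in $[0,\infty]$. Each $F_k$ is measurable, because $T$ is countable and
$$\operatorname{top}_m(t,Z)=\int_0^\infty\min\big(m,\#\{x\in Z:t(x)>s\}\big)\,\mathrm ds.$$

For summable $W$ and $x\in E^k$, let $W+x$ be $W$ with $x_1,\dots,x_k$ added as new entries. Let $A_k(W)$ be the symmetric set of those $x$ for which all $k$ new entries lie in $\operatorname{Piv}_k(W+x)$. For other $W$, put $A_k(W)=\emptyset$.

*The cover.* Suppose that $\varphi(I)>2\varphi(W)$. Then $W$ is summable, and some finite sublist $I'$ of $I$ has $\varphi(I')>2\varphi(W)$. Take a minimal sublist $G$ of $I'$ with $F_{|G|}(W+G)>2\varphi(W)$. As in (2), $G$ is nonempty and all its entries are pivotal. So for some $k\ge1$, there are $k$ different entries of $I$ that form a tuple in $A_k(W)$.

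*Its cost.* Let $X$ be the superposition of $22$ independent copies of $\eta$. Then $\mathbb E\varphi(X)\le22S$, and in particular $X$ is almost surely summable. We claim that
$$\frac{22^k}{k!}\,\mathbb E\,\nu^k\big(A_k(X)\big)\le\binom{2k-1}{k}.\tag{5}$$

In case (P), apply (4) with $\lambda=22\nu$ and $f(x,W)=\mathbf 1\{x\in A_k(W)\}$. This shows that the left side of (5) equals $\mathbb E\binom{|\operatorname{Piv}_k(X)|}{k}$, and Lemma 2 gives the bound.

In case (E), put $M=22d$, and let $Z$ consist of $M+k$ independent points with law $\mu$. By exchangeability,
$$\binom{M+k}{k}\,\mathbb E\,\mu^k\big(A_k(X)\big)=\mathbb E\binom{|\operatorname{Piv}_k(Z)|}{k}.$$
Now (5) follows from Lemma 2 and $\binom{M+k}{k}\ge M^k/k!$.

Put $\tilde c(W)=\sum_{k\ge1}e^k\nu^k(A_k(W))/k!$. Since $e/22<1/8$, inequality (5) and the sum in (3) give $\mathbb E\,\tilde c(X)<1/4$. Hence
$$\mathbb E\big[2\tilde c(X)+\varphi(X)/(44S)\big]<1,$$
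and some $W$ has both $\tilde c(W)<1/2$ and $2\varphi(W)<88S$.

Apply Lemma 5 to each $A_k(W)$, with errors $\varepsilon_k>0$ chosen so that $\sum_ke^k\varepsilon_k\le1/2-\tilde c(W)$. The resulting pairs $(g,u)$ form the required family $\mathcal H$. ∎
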